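# MATRIX UNITS AND CENTRAL CHARACTERS OF THE LIE SUPERALGEBRA $P(n)$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Serganova's description of the center of $\bar U$, the enveloping algebra of a periplectic Lie superalgebra modulo its radical. A formula for matrix units shows that $\bar U$ lies in a matrix algebra over $U(\mathfrak g_0)$ and contains all matrices over a non-zero ideal. The radical, the center and the typical central quotients are all obtained from this formula.

## 1. INTRODUCTION

This paper is about central characters of the periplectic Lie superalgebras of Kac [6]. We write $\widetilde p(n)$ for the Lie superalgebra preserving an odd non-degenerate symmetric form on $\mathbb C^{n|n}$, and $p(n)$ for its derived subalgebra. Let $\mathfrak g$ be either of them, with $n\ge2$, and let $U$ be its enveloping algebra.

The center of $U$ does not distinguish irreducible representations, see [4], and $U$ has a non-zero Jacobson radical $I$, see [7]. Serganova discovered that the center $Z$ of $\bar U=U/I$ is large. Her main theorem [8, Theorems 4.8 and 4.9] says that the Harish-Chandra homomorphism identifies $Z$ with
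$$\mathbb C+\Theta\,S(\mathfrak h)^W,\qquad \Theta(\mu)=\prod_{i\ne j}\bigl((\mu+\rho_0,\varepsilon_i-\varepsilon_j)-1\bigr).$$
We reprove it, for both superalgebras at once, as Theorem 4.4.

The argument in [8] starts with an exact calculation in a Verma module. This gives the irreducibility of generic Verma modules, and the radical is then found by filtering a faithful family of induced modules. Weyl group invariance comes from homomorphisms between Verma modules. Central elements are extracted from an induced submodule of the adjoint module $\bar U$.

We avoid all of these steps. The action of $U$ on $U/U\mathfrak g_1$ is given by matrices over $U(\mathfrak g_0)$, and formula (3.1) exhibits multiples of all matrix units in the image. It follows at once that the image is $\bar U$ and that $Z$ is a subalgebra of the center of $U(\mathfrak g_0)$. The elements that we construct are scalar matrices with central entries, so their centrality needs no verification. The substantial results we quote are the Poincaré–Birkhoff–Witt theorem and Harish-Chandra's theorem for $\mathfrak g_0$; both are also used in [8].

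Several ideas are borrowed. Our Lemma 4.2 is a condensed form of [8, Lemmas 4.2 and 4.4]. The idea of forming an invariant of degree $n(n-1)$ and recognizing $\Theta$ by its degree comes from [8, Lemma 4.6]. A matrix realization of $\bar U$ containing an ideal of the matrix algebra appears in [8, Lemma 6.10], where it rests on the earlier results of that paper. Our contribution is to obtain it directly and to deduce those results from it. Multiplication by complementary monomials is a standard device for Kac modules, see for instance [2, Lemma 3.1]. The determinant in Lemma 3.2 is of the kind used in Bell's primeness criterion [1]. We cite these sources for credit only, and give all proofs.

In the last section we deduce that the typical central quotients of $\bar U$ are matrix algebras. The original proof of this fact uses a theorem of Joseph [5], which we do not need.

## 2. PRELIMINARIES

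The ground field is $\mathbb C$. The elements of $\mathfrak g$ are the block matrices
$$\begin{pmatrix} g&x\\ y&-g^{\top}\end{pmatrix},\qquad x^\top=x,\quad y^\top=-y,$$
with $g\in gl(n)$ for $\widetilde p(n)$ and $g\in sl(n)$ for $p(n)$. The blocks $y,g,x$ give the grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, and we identify homogeneous elements with their blocks. Then $[x,y]\in\mathfrak g_0$ is the matrix product of $x\in\mathfrak g_1$ and $y\in\mathfrak g_{-1}$. Let $U=\bigoplus U_k$ be the induced grading. The subalgebras $U(\mathfrak g_1)$ and $\Lambda=U(\mathfrak g_{-1})=\bigoplus\Lambda^k$ are exterior algebras.

Put $d=n(n-1)/2$ and number the pairs $i<j$ from $1$ to $d$. If $(i,j)$ has number $k$, set
$$x_k=e_{ij}+e_{ji}\in\mathfrak g_1,\qquad y_k=e_{ji}-e_{ij}\in\mathfrak g_{-1}.$$
The ordered monomials $y_Q=\prod_{k\in Q}y_k$, for $Q\subset\{1,\dots,d\}$, form a basis of $\Lambda$. Put $Y=y_1\cdots y_d$. Let $y'_Q$ be the monomial of the complement of $Q$, with the sign chosen so that $y'_Qy_Q=Y$.

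Let $A=U(\mathfrak g_0)$, with center $Z(A)$ and standard filtration $A^0\subset A^1\subset\cdots$. The *symbol* of an element of $A^k$ is its image in $S^k(\mathfrak g_0)$. We view it as a polynomial function on $\mathfrak g_0$ by means of the trace form. Degrees add under multiplication, so $A$ is a domain whose units are scalars.

Let $\mathfrak h$, $\mathfrak n_0^+$, $\mathfrak n_0^-$ consist of the diagonal, strictly upper triangular and strictly lower triangular matrices in $\mathfrak g_0$. Put $\mathfrak n^\pm=\mathfrak n_0^\pm\oplus\mathfrak g_{\pm1}$. We denote the Verma modules of highest weight $\mu$ over $\mathfrak g$ and $\mathfrak g_0$ by $M_\mu$ and $M_\mu^0$. The Harish-Chandra projection $h:U\to S(\mathfrak h)$ is taken along $\mathfrak n^-U+U\mathfrak n^+$. Thus, for the generating highest vector $v\in M_\mu$,
$$uv\equiv h(u)(\mu)\,v \pmod{\mathfrak n^-M_\mu}.\tag{2.1}$$

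For $\mu=\sum\mu_i\varepsilon_i$, where $\varepsilon_i$ is the $i$-th diagonal entry, we use the coordinates $\lambda_i=\mu_i-i$. For $\widetilde p(n)$ we have $S(\mathfrak h)=\mathbb C[\lambda_1,\dots,\lambda_n]$. For $p(n)$ it is the subalgebra of polynomials invariant under simultaneous translation of the variables. The action of $W=S_n$, shifted by the half sum $\rho_0$ of the even positive roots, permutes the $\lambda_i$, and
$$\Theta=\prod_{i\neq j}(\lambda_i-\lambda_j-1).$$
This polynomial has degree $2d$ and vanishes at $\mu=0$.

We use Harish-Chandra's theorem [3, §7.4] in the following form. *There is an algebra isomorphism $h_0:Z(A)\to S(\mathfrak h)^W$, which does not increase degrees, such that $c\in Z(A)$ acts on $M^0_\mu$ by the scalar $h_0(c)(\mu)$.*

## 3. MATRIX UNITS AND THE RADICAL OF $U$

In this section we realize $\bar U$ by matrices over $A$.

Let $M=U/U\mathfrak g_1$. Since $\mathfrak g_1A=A\mathfrak g_1$, this is a $(U,A)$-bimodule. By the Poincaré–Birkhoff–Witt theorem it is a free right $A$-module with basis $\{y_Q\}$, and its graded components are $M_{-k}=\Lambda^kA$ for $0\le k\le d$. The left action is therefore a homomorphism
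$$\pi:U\longrightarrow\mathcal E=\operatorname{End}_A(M)=\operatorname{Mat}_N(A),\qquad N=2^d.$$
For $a\in A$, the matrix $aE_{PQ}$ sends $y_Q$ to $y_Pa$ and kills the other basis vectors.

For $T\in U_d$, let $\tau(T)\in A=M_0$ be the class of $TY$. Put $J=\tau(U_d)$.

**Lemma 3.1.** *(a) For $T\in U_d$ and all $P,Q$,*
$$\pi(y_P\,T\,y'_Q)=\tau(T)E_{PQ}.\tag{3.1}$$
*Hence $\operatorname{Mat}_N(J)\subset\pi(U)$.*

*(b) $J$ is a two-sided ideal of $A$ and annihilates the trivial module.*

*Proof.* (a) Apply the left side to $y_R$. If $R\not\subset Q$, then $y'_Qy_R=0$. If $R\subsetneq Q$, then $Ty'_Qy_R$ has positive degree, so it is zero in $M$. If $R=Q$, we obtain $y_PTY=y_P\tau(T)$.

(b) Let $g\in\mathfrak g_0$. Since $Y$ spans $\Lambda^d$, we have $Yg=(g+s)Y$ for some $s\in\mathbb C$. Hence $\tau(T)g=\tau(T(g+s))$, and clearly $g\tau(T)=\tau(gT)$. Finally, $\tau(T)\in TY+U\mathfrak g_1\subset U\mathfrak g$. $\square$

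**Lemma 3.2.** *The element $a_0=\tau(x_d\cdots x_1)$ of $J$ lies in $A^d$. Its symbol $f$ satisfies*
$$f(q)=\prod_{i<j}(q_i-q_j)\qquad\text{for } q=\operatorname{diag}(q_1,\dots,q_n)\in\mathfrak h.$$
*In particular, $a_0$ has degree exactly $d$.*

*Proof.* Let $x\in\mathfrak g_1$, $u_1,\dots,u_k\in\mathfrak g_{-1}$ and $a\in A^m$. We have $xa=0$ in $M$. Commuting first $x$ and then $[x,u_j]$ to the right gives
$$x\,u_1\cdots u_k\,a\equiv\sum_j(-1)^{j-1}u_1\cdots\widehat{u_j}\cdots u_k\,[x,u_j]\,a\pmod{\Lambda^{k-1}A^m}.$$
So $x$ maps $\Lambda^kA^m$ into $\Lambda^{k-1}A^{m+1}$ and acts on leading terms by contraction. Applying $x_1,\dots,x_d$ successively to $Y$, we find that $a_0\in A^d$ and $f=\det([x_k,y_l])$.

For $k\ne l$ the element $[x_k,y_l]$ has non-zero weight, so it vanishes as a function on $\mathfrak h$. If $(i,j)$ has number $k$, then $[x_k,y_k]=e_{ii}-e_{jj}$. This gives the formula. $\square$

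**Theorem 3.3.** *The Jacobson radical $I$ of $U$ equals $\operatorname{Ker}\pi$. Thus*
$$\operatorname{Mat}_N(J)\subset\bar U\subset\operatorname{Mat}_N(A).\tag{3.2}$$

*Proof.* The ideal $K=\operatorname{Ker}\pi$ kills $1\in M$, so $K\subset U\mathfrak g_1$. Therefore $K\cdot U\mathfrak g_1^m=K\mathfrak g_1^m\subset U\mathfrak g_1^{m+1}$ for all $m\ge0$. Since $\mathfrak g_1^m=0$ for $m>\dim\mathfrak g_1$, the ideal $K$ is nilpotent, and $K\subset I$.

Conversely, suppose that $u\in I$ and that $\pi(u)$ has an entry $b\neq0$ in position $(P,Q)$. By Lemma 3.1, $\pi(I)$ contains
$$(a_0E_{QP})\,\pi(u)\,(a_0E_{QQ})=a_0ba_0\,E_{QQ}.$$
Every element of $1+\pi(I)$ is invertible, so $1+a_0ba_0$ is a unit of $A$. This is impossible, since it has positive degree. $\square$

## 4. THE CENTER OF $\bar U$

We now compute $Z$ from (3.2). We identify $Z(A)$ with the center of $\mathcal E$, by sending $c$ to the scalar matrix with diagonal entries $c$. This matrix is the right multiplication by $c$ on $M$, and in general differs from $\pi(c)$.

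For any $A$-module $V$, the induced module $\operatorname{Ind}_{\mathfrak g_0\oplus\mathfrak g_1}^{\mathfrak g}V=M\otimes_AV$ is a module over $\mathcal E$, and hence over $\bar U$. This applies to $M_\mu=M\otimes_AM_\mu^0$. By (2.1), $h$ is therefore defined on $\bar U$.

**Lemma 4.1.** *We have $Z=\bar U\cap Z(A)$, and $h=h_0$ on $Z$. In particular, $h$ embeds the algebra $Z$ in $S(\mathfrak h)^W$, and $z\in Z$ acts on $M_\mu$ by $h(z)(\mu)$.*

*Proof.* Let $z\in Z$ and $B\in\mathcal E$. Regard $a_0$ as a scalar matrix. Both $a_0$ and $Ba_0$ lie in $\operatorname{Mat}_N(J)\subset\bar U$, so $zBa_0=Ba_0z=Bza_0$. As $A$ is a domain, $zB=Bz$. Thus $Z\subset\bar U\cap Z(A)$, and the opposite inclusion is clear.

An element $c\in Z(A)$ acts on $M\otimes_AM^0_\mu$ by $m\otimes v\mapsto m\otimes cv$, that is, by the scalar $h_0(c)(\mu)$. Now compare with (2.1). $\square$

It does not matter whether the center is taken in the ordinary or the super sense. The ordinary center is even by the lemma. An odd supercentral element generates an ideal of square zero, so it vanishes in $\bar U$.

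**Lemma 4.2.** $h(Z)\subset\mathbb C+\Theta S(\mathfrak h)^W$.

*Proof.* Let $\mu_{n-1}=\mu_n$, and let $V$ be the simple $\mathfrak g_0$-module with a highest vector $v$ of weight $\mu$. Then $v$ is killed by $\mathfrak n_0^+$ and by the copy $\mathfrak s$ of $sl(2)$ in the lower right corner. Let $y=e_{n,n-1}-e_{n-1,n}$, which is the highest vector of the $\mathfrak g_0$-module $\mathfrak g_{-1}$.

The non-zero vector $w=y\otimes v\in M\otimes_AV$ is killed by $\mathfrak n_0^+$. For $x\in\mathfrak g_1$, the matrix $[x,y]$ has trace zero and its first $n-2$ columns vanish. So it lies in $\mathfrak n_0^++\mathfrak s$, and $xw=1\otimes[x,y]v=0$. Thus $w$ is a highest vector of weight $\mu-\varepsilon_{n-1}-\varepsilon_n$ in a quotient of $M_\mu$.

Let $F=h(z)$ with $z\in Z$. Computing $zw$ in two ways, we see that $F$ takes the same value at $\mu$ and at $\mu-\varepsilon_{n-1}-\varepsilon_n$. In the coordinates $\lambda_i$, this says that
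$$G=F(\lambda_1,\dots,\lambda_{n-2},t+1,t)$$
is periodic in $t$. Being a polynomial, it is independent of $t$. Hence $G$ is a symmetric polynomial in $\lambda_1,\dots,\lambda_{n-2}$.

We claim that $G$ is a constant. This is clear for $n=2$. For $n\ge3$, the symmetry of $F$ gives
$$G(\dots,t+2)=F(\dots,t+2,t+1,t)=F(\dots,t,t+2,t+1)=G(\dots,t).$$
So $G$ is independent of its last variable, and by symmetry of all of them.

The symmetric polynomial $F-G$ now vanishes on every hyperplane $\lambda_i-\lambda_j=1$, so it is divisible by $\Theta$. The quotient is symmetric, and it is translation invariant if $F$ is. $\square$

It is classical that a non-zero ideal of $A$ meets the center non-trivially, cf. [3, §4.2]. Averaging proves this for $J$ with a bound on the degree.

**Lemma 4.3.** *The ideal $J$ contains a non-zero element $c\in Z(A)\cap A^{2d}$.*

*Proof.* The Hermitian matrices in $\mathfrak g_0$ form a real form of this vector space. So we can choose $b\in A^d$ whose symbol is the complex conjugate of $f$ on Hermitian matrices. Using Haar measure, put
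$$c=\int_{SU(n)}\operatorname{Ad}_k(a_0b)\,dk.$$
The finite-dimensional space $J\cap A^{2d}$ is stable under $\operatorname{ad}\mathfrak g_0$, and hence under $SU(n)$, so it contains $c$. Since $c$ is $SU(n)$-invariant, it commutes with $sl(n)$ and is central in $A$. The value of its symbol at a Hermitian matrix $q$ is
$$\int_{SU(n)}|f(k^{-1}qk)|^2\,dk.$$
By Lemma 3.2, this is positive when $q\in\mathfrak h$ has distinct real diagonal entries. Hence $c\ne0$. $\square$

**Theorem 4.4** (Serganova). *For $\mathfrak g=\widetilde p(n)$ or $p(n)$, $n\ge2$, the Harish-Chandra homomorphism is an isomorphism*
$$h:Z\xrightarrow{\ \sim\ }\mathbb C+\Theta S(\mathfrak h)^W.$$

*Proof.* By Lemmas 4.1 and 4.2, it remains to show that $\Theta S(\mathfrak h)^W\subset h(Z)$. Take $c$ from Lemma 4.3. Since $cZ(A)\subset J$, (3.2) gives $cZ(A)\subset Z$. Therefore
$$h_0(c)\,S(\mathfrak h)^W\subset h(Z).$$
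In particular, $h_0(c)\in\mathbb C+\Theta S(\mathfrak h)^W$ by Lemma 4.2. By Lemma 3.1(b), $c$ kills the trivial module, so $h_0(c)$ vanishes at $\mu=0$. Since $\Theta$ also vanishes there, $\Theta$ divides $h_0(c)$. But $h_0(c)$ is non-zero of degree at most $2d=\deg\Theta$. Hence it is a non-zero scalar multiple of $\Theta$. $\square$

*Remark* 4.5. The proof shows that $\theta=h_0^{-1}(\Theta)$ belongs to $J$. Write $\theta=\tau(T)$. By (3.1), for $z\in Z(A)$ the central element with Harish-Chandra image $\Theta\,h_0(z)$ is the class of
$$\sum_Q y_Q\,zT\,y'_Q\in U.$$

## 5. TYPICAL $\bar U$-MODULES

In this section we recover [8, Theorems 5.2 and 5.7]. Fix a *typical* weight $\mu$, which means that $\Theta(\mu)\ne0$. Put
$$\mathfrak m_0=\{c\in Z(A)\mid h_0(c)(\mu)=0\},\qquad\mathfrak m=\mathfrak m_0\cap Z,$$
and let $A_\mu=A/\mathfrak m_0A$ and $\bar U_\mu=\bar U/\mathfrak m\bar U$.

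**Theorem 5.1.** *The inclusion $\bar U\subset\mathcal E$ induces an isomorphism $\bar U_\mu\cong\operatorname{Mat}_N(A_\mu)$.*

*Proof.* Let $e=\theta/\Theta(\mu)$. By Remark 4.5 and (3.2), $e\mathcal E\subset\bar U$. Hence $1-e\in\mathfrak m$ and $e\mathfrak m_0\subset\mathfrak m$.

The map $\bar U\to\mathcal E/\mathfrak m_0\mathcal E=\operatorname{Mat}_N(A_\mu)$ is onto, because any $B\in\mathcal E$ is congruent to $eB$. Its kernel contains $\mathfrak m\bar U$. Conversely, if $u\in\bar U\cap\mathfrak m_0\mathcal E$, then
$$u=(1-e^2)u+e^2u\in\mathfrak m\bar U+(e\mathfrak m_0)(e\mathcal E)\subset\mathfrak m\bar U.\qquad\square$$

**Corollary 5.2.** *The functor $\operatorname{Ind}_{\mathfrak g_0\oplus\mathfrak g_1}^{\mathfrak g}$ is an equivalence from $A_\mu$-modules to $\bar U_\mu$-modules. In particular, it takes irreducible $A_\mu$-modules to irreducible $\mathfrak g$-modules.*

*Proof.* Under the isomorphism of Theorem 5.1, the functor $V\mapsto M\otimes_AV=V^N$ is the usual equivalence between modules over a ring and modules over its matrix ring. $\square$
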